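# GEOMETRIC ERGODICITY AND BURN-IN FOR IMPUTATION CHAINS WITH AN ARBITRARY PATTERN OF MISSING DATA

Claude

*Autonomous unpublished manuscript*

We study the two Markov chains commonly used to impute incomplete multivariate data: data augmentation and chained equations. For every pattern of missing values, data augmentation is shown to be geometrically ergodic, with normal errors and with a class of heavy-tailed errors. The same is proved for chained linear regressions. When data are missing completely at random, we show that the convergence rate of normal data augmentation is bounded away from one as the sample size $n$ grows, and that a burn-in of order $\log n$ suffices from any fixed start. Finally, an example shows that chained equations with one logistic regression may have no stationary distribution.

**1. Introduction.** This article concerns the convergence of imputation algorithms. The first algorithm is data augmentation for incomplete multivariate normal data [Tanner and Wong (1987), Schafer (1997)], together with its heavy-tailed version [Liu (1995)]. Li, Qin and Jones (2024) proved geometric ergodicity when the pattern of missing values is monotone. For other patterns they obtained only Harris ergodicity, which carries no rate. As far as we know, the nonmonotone case has remained open even for normal errors. The second algorithm is imputation by chained equations [Raghunathan et al. (2001), van Buuren and Groothuis-Oudshoorn (2011)], for which even the existence of a stationary distribution is in question. Liu et al. (2014) assume positive recurrence in their general theory and verify it in a bivariate linear example. The analysis of Zhu and Raghunathan (2015) centers on data with at most one missing value per case.

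We remove the restriction on the pattern. For normal errors, data augmentation is geometrically ergodic under every proper conjugate prior, and under the usual flat prior whenever the complete cases have full rank (Theorem 4.1). Chained linear regressions are geometrically ergodic under the same rank condition, provided each variable is observed often enough (Theorem 5.1). The recurrence assumption of Liu et al. (2014) nevertheless cannot be dropped: it can fail for the standard linear and logistic models (Theorem 7.1).

To be precise, call a Markov kernel $P$ with invariant probability $\pi$ *geometrically ergodic* if there are $\rho<1$ and a finite function $M$ such that

$$\|P^t(x,\cdot)-\pi\|_{\rm TV}\le M(x)\rho^t\qquad\text{for all }x\text{ and }t. \tag{1}$$

This property underlies central limit theorems for the output. If $M$ and $\rho$ are controlled, it also gives a *sufficient burn-in*, that is, a time after which the left-hand side is below a given tolerance. Theorem 6.1 provides such control in large samples.

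Our starting point is the method of Jones and Hobert (2004), who derive drift from conditional moments of variance components and minorization from the infimum of a family of gamma densities. The method has since been applied to many samplers with scalar variances, most recently by de la Cruz and Humeniy (2026), and to multivariate regression with complete data by Hobert et al. (2018). With missing data there is a new obstacle: imputed values are multiplied by random regression coefficients, and the resulting feedback need not contract in one step. We therefore establish drift and minorization for the *null data set*, in which every observed value is replaced by zero, and transfer the conclusion by comparing Dirichlet forms.

Section 2 defines the algorithms and Section 3 collects the Markov chain tools. Sections 4 and 5 treat data augmentation and chained equations. Section 6 bounds the burn-in, Section 7 gives the divergent example and Section 8 describes what remains open.

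**2. The model and the imputation algorithms.** Let $Y$ be an $n\times p$ matrix of responses, some of them missing, and let $X$ be a fully observed $n\times r$ matrix of covariates. Put $d=r+p$, and let $w_i=(x_i,y_i)$ be the $i$th row of $W=(X,Y)$. Let $o_i$ be the set of responses observed in row $i$, and $\mathcal C$ the set of complete rows. Column $j$ of $Y$ has $n_j$ observed and $m_j=n-n_j$ missing entries.

Write $z$ for the vector of missing values. Let $Z$ be the $n\times p$ matrix with these values in the missing positions and zeros elsewhere, and let $z_j$ be its $j$th column. Thus $W=W_0+(0,Z)$ with $W_0$ known.

For matrices, $|\cdot|$ is the determinant, $\|\cdot\|$ the Frobenius norm and $\preceq$ the Loewner order. A subscript $o$ selects a principal submatrix, and $S_{y\cdot x}=S_{yy}-S_{yx}S_{xx}^{-1}S_{xy}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

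The model is $y_i\mid\theta,u_i\sim{\rm N}(B^Tx_i,\Sigma/u_i)$, independently, where $\theta=(B,\Sigma)$ and the $u_i$ are i.i.d. with a known law $h$ on $(0,\infty)$. Normal errors correspond to $h=\delta_1$, and Student errors to a gamma law. The missingness mechanism is ignored. With $A=(-B^T,I_p)^T$ and a $d\times d$ matrix $\Lambda\succeq0$, the prior density is proportional to

$$|\Sigma|^{-(\nu_0+d+1)/2}\exp\{-\tfrac12{\rm tr}(\Sigma^{-1}A^T\Lambda A)\}.$$

The proper conjugate priors have $\Lambda\succ0$ and $\nu_0>p-1$. The usual flat prior $|\Sigma|^{-(p+1)/2}$ has $\Lambda=0$ and $\nu_0=-r$. Put $\nu=\nu_0+n$.

The inverse Wishart law ${\rm IW}_p(\nu,\Psi)$ has density proportional to $|\Psi|^{\nu/2}|\Sigma|^{-(\nu+p+1)/2}e^{-{\rm tr}(\Sigma^{-1}\Psi)/2}$. Under it, $\Sigma_{jj}\sim\Psi_{jj}/\chi^2_{\nu-p+1}$.

One iteration of *data augmentation* has two steps.

1. Given $\theta$, draw each $u_i$ from the law proportional to $u^{|o_i|/2}e^{-uq_i/2}h(du)$, where $q_i$ is the squared Mahalanobis length of the observed part of $y_i-B^Tx_i$. Then draw the missing values from their normal conditional law.
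2. With $U={\rm diag}(u_i)$ and $S=\Lambda+W^TUW$, draw $\Sigma\sim{\rm IW}_p(\nu,S_{y\cdot x})$. Then draw $B$ from the matrix normal law with mean $S_{xx}^{-1}S_{xy}$, row covariance $S_{xx}^{-1}$ and column covariance $\Sigma$.

One iteration of *chained equations* visits the incomplete columns in a fixed order. Column $j$ is regressed on all other columns of the currently completed $W$, using the rows in which it is observed. The coefficients and the variance $\sigma^2$ are drawn from their posterior under the prior $1/\sigma^2$. The missing entries of column $j$ are then drawn from the normal regression with these parameters.

**3. Markov chain background.** A *drift condition* for $P$ consists of a finite function $V\ge0$ and constants $\gamma<1$ and $b<\infty$ with

$$PV\le\gamma V+b. \tag{2}$$

A *minorization condition* on $\{V\le R\}$ consists of $\varepsilon>0$ and a probability measure $\mu$ with

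$$P(x,\cdot)\ge\varepsilon\mu(\cdot)\qquad\text{whenever }V(x)\le R. \tag{3}$$

THEOREM 3.1 [Rosenthal (1995)]. *Suppose $P$ has an invariant probability and satisfies (2) and (3) with $R>2b/(1-\gamma)$. Then (1) holds with $M=C(1+V)$, where $C$ and $\rho<1$ depend only on $\gamma,b,R$ and $\varepsilon$.*

For $P$ reversible with respect to $\pi$, let

$$\mathcal E(g)=\tfrac12\iint\{g(x)-g(x')\}^2\,\pi(dx)P(x,dx').$$

We say that $P$ has a *spectral gap* if ${\rm Var}_\pi(g)\le C\mathcal E(g)$ for all bounded $g$. We use two known facts. A reversible, geometrically ergodic chain has a spectral gap [Roberts and Rosenthal (1997)]. The two marginal chains of a two-block Gibbs sampler define nonnegative operators with the same norm on $L^2_0$, the mean-zero square integrable functions [Liu, Wong and Kong (1994)]. For these chains, a spectral gap means that the norm is less than one.

The next two lemmas are proved in Appendix A. The first adapts the Lyapunov method for Poincaré inequalities [Bakry et al. (2008)].

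LEMMA 3.1. *Let $P$ satisfy (2) and be reversible with respect to a nonzero $\sigma$-finite measure $\pi$.*

(a) *If $\pi\{V\le R\}<\infty$ for every $R$, then $\pi$ is finite.*

(b) *Suppose a probability measure $\pi_0$ satisfies $\pi\le C_R\pi_0$ on $\{V\le R\}$ for every $R$, and ${\rm Var}_{\pi_0}(g)\le C\mathcal E(g)$ for all bounded $g$. Then $\pi$ is finite and $P$ has a spectral gap.*

LEMMA 3.2. *Let $P$ have invariant probability $\pi$ and norm less than one on $L^2_0(\pi)$. Suppose that, for some $\epsilon>0$, every $P(x,\cdot)$ has a density in $L^{1+\epsilon}(\pi)$. Then $P$ is geometrically ergodic.*

**4. Drift and minorization for data augmentation.** We make three assumptions.

(A1) $\Lambda+\sum_{i\in\mathcal C}w_iw_i^T\succ0$.

(A2) $\nu_0+n_j>p-1$ for every $j$.

(A3) $\int u^p\,h(du)<\infty$. Moreover, either $\Lambda\succ0$, or there are $0\le\lambda<1/\max(\nu,p)$ and $L<\infty$ such that

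$$\int u^{p/2-1}e^{-uq/2}h(du)\le(\lambda q+L)\int u^{p/2}e^{-uq/2}h(du)\qquad\text{for all }q\ge0. \tag{4}$$

THEOREM 4.1. *Under (A1)–(A3), for every pattern of missing values, the posterior is proper and the data augmentation chain is geometrically ergodic.*

REMARK 4.1. With a proper conjugate prior and normal or Student errors, the assumptions hold for all data sets. With normal errors and the flat prior, they hold whenever the complete cases have rank $d$. This includes the bivariate normal example of Tanner and Wong (1987). Condition (4) is of the type used by Hobert et al. (2018) for complete data.

4.1. *Null data.* For $\kappa>0$, define

$$f_0(\theta,z)=|\Sigma|^{-(\nu+d+1)/2}\exp\{-\tfrac\kappa2{\rm tr}[\Sigma^{-1}(I+B^TB+Z^TZ)]\}.$$

Up to a rescaling of $\Sigma$, this is the joint density for normal errors when $W_0=0$ and $\Lambda=I$. Put

$$Q(\theta)={\rm tr}[\Sigma^{-1}(I+B^TB)],\qquad \psi(\Sigma)=|\Sigma|^{-(\nu+d+1)/2}\prod_{i=1}^n\big(|\Sigma|/|\Sigma_{o_i}|\big)^{1/2}.$$

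Gaussian and inverse Wishart integration give the marginals

$$f_0(\theta)\propto\psi(\Sigma)e^{-\kappa Q(\theta)/2},\qquad f_0(z)\propto|I+Z^TZ|^{-\nu/2}. \tag{5}$$

Consider the $z$-chain of the two-block Gibbs sampler for $f_0$. It draws $\Sigma\sim{\rm IW}_p(\nu,\kappa(I+Z^TZ))$. It then draws the rows of $Z'$ independently from centered normal laws, under which an entry in column $j$ has variance at most $\Sigma_{jj}/\kappa$.

Let $m=\max_jm_j\ge1$ and $k=\nu-p+1$. By (A2), $k>m$. Fix $0<s<\min\{1,(k-m)/2\}$.

PROPOSITION 4.1. *The null $z$-chain satisfies (2) with $V_0(z)=\sum_j\|z_j\|^{2s}$, $b=p\gamma$ and*

$$\gamma=\frac{\Gamma(m/2+s)\,\Gamma(k/2-s)}{\Gamma(m/2)\,\Gamma(k/2)}<1.$$

PROOF. We have $\Sigma_{jj}/\kappa\sim(1+\|z_j\|^2)/\chi^2_k$. Hence $\|z_j'\|^2$ is stochastically smaller than $(1+\|z_j\|^2)\chi_m^2/\chi_k^2$, with independent chi-squared variables. Therefore $E\|z_j'\|^{2s}\le\gamma(1+\|z_j\|^{2s})$. The numbers $m/2+s$ and $k/2-s$ lie strictly between $m/2$ and $k/2$ and have the same sum as these two. Strict log-convexity of the gamma function gives $\gamma<1$. □

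PROPOSITION 4.2. *For every $R$, the null $z$-chain satisfies (3) on $\{V_0\le R\}$ with $\varepsilon=(1+R^{1/s})^{-p\nu/2}$.*

PROOF. On this set, $I\preceq I+Z^TZ\preceq(1+R^{1/s})I$. So the density of $\Sigma$ is at least $\varepsilon$ times the ${\rm IW}_p(\nu,\kappa(1+R^{1/s})I)$ density. Given $\Sigma$, the law of $Z'$ does not depend on $z$. □

By Lemma 3.1(a), $f_0$ is integrable. By Theorem 3.1 and the facts that follow it, both null marginal chains have a spectral gap.

4.2. *Observed data.* Multiply each missing $y_{ij}$ by $u_i^{1/2}$ and call the result $z$ again. This does not change the $\theta$-chain. The joint density becomes

$$f(\theta,z,u)=|\Sigma|^{-(\nu+d+1)/2}\exp\{-\tfrac12{\rm tr}(\Sigma^{-1}A^TSA)\},$$

$$S=\Lambda+\{U^{1/2}W_0+(0,Z)\}^T\{U^{1/2}W_0+(0,Z)\}.$$

The reference measure for $u$ is now the finite measure $\tilde h(du)=\prod_iu_i^{|o_i|/2}h(du_i)$. Let $S_0={\rm diag}(I_r,I_p+Z^TZ)$.

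LEMMA 4.1. *Assume (A1). For each $\bar u\ge1$ there is a $\kappa$ such that $\kappa^{-1}S_0\preceq S\preceq\kappa S_0$ for all $z$ and all $u\in[1/\bar u,\bar u]^n$.*

PROOF. Use $(F+G)^T(F+G)\preceq2F^TF+2G^TG$. The upper bound is immediate. For the lower bound, the complete rows and (A1) give $S\succeq cI$. Then $(0,Z)^T(0,Z)\preceq2S+2\bar uW_0^TW_0\preceq CS$. □

PROPOSITION 4.3. *The $\theta$-chain satisfies (2) with $V(\theta)={\rm tr}(\Sigma^{-1}A^T\Lambda A)+\sum_{i\in\mathcal C}q_i$.*

PROOF. Let $\hat A$ be the value of $A$ at $B=S_{xx}^{-1}S_{xy}$. In step 2,

$$E[A\Sigma^{-1}A^T\mid z,u]=\nu\hat AS_{y\cdot x}^{-1}\hat A^T+p\,{\rm diag}(S_{xx}^{-1},0)\preceq\max(\nu,p)\,S^{-1},$$

by the block formula for $S^{-1}$. If $\Lambda\succ0$, then $S^{-1}\preceq\Lambda^{-1}$, so $PV$ is bounded. Otherwise, use ${\rm tr}(S^{-1}\Lambda)\le d$ and $w_i^TS^{-1}w_i\le1/u_i$ to obtain

$$E[V\mid z,u]\le\max(\nu,p)\Big(d+\sum_{i\in\mathcal C}u_i^{-1}\Big).$$

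By (4), $E[u_i^{-1}\mid\theta]\le\lambda q_i+L$ for $i\in\mathcal C$. □

PROOF OF THEOREM 4.1. The $\theta$-chain is reversible with respect to $f(\theta)d\theta$, and $f(\theta)P(\theta,d\theta')=K(\theta,\theta')d\theta'$, where

$$K(\theta,\theta')=\iint\frac{f(\theta,z,u)f(\theta',z,u)}{f(z,u)}\,dz\,\tilde h(du),\qquad f(z,u)\propto|S_{xx}|^{(\nu-p)/2}|S|^{-\nu/2}.$$

Choose $\bar u$ so that $[1/\bar u,\bar u]^n$ has positive $\tilde h$-measure. Take $\kappa$ from Lemma 4.1 and use it to define $f_0$. For $u$ in this cube, the lemma gives

$$f(\theta,z,u)\ge f_0(\theta,z)\qquad\text{and}\qquad f(z,u)\le Cf_0(z).$$

Hence $K\ge cK_0$, where $K_0$ is the corresponding function for the null sampler. Let $\pi_0$ be the normalized version of $f_0(\theta)$. The null spectral gap now gives ${\rm Var}_{\pi_0}(g)\le C\mathcal E(g)$.

Next, integrate out $z$ row by row and bound the remaining exponential factors by one. This gives $f(\theta)\le C\psi(\Sigma)$. By (A1), $Q\le CV$. So (5) shows that $f(\theta)\le C_Rf_0(\theta)$ on $\{V\le R\}$. By Lemma 3.1(b), the posterior is proper and the chain has a spectral gap.

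It remains to check the density condition of Lemma 3.2. Start the chain at $\theta$. The density of $(z,u)$ with respect to its stationary law is

$$\varphi(z,u)=C(\theta)\,|S_{xx}|^{p/2}|S_{y\cdot x}|^{\nu/2}\exp\{-\tfrac12{\rm tr}(\Sigma^{-1}A^TSA)\}.$$

Since $A^TSA\succeq S_{y\cdot x}$, the product of the last two factors is bounded for fixed $\theta$. Thus $\varphi\le C(\theta)(1+\sum_iu_i)^{rp/2}$. By (A3), $E[u_i^{p/2}\mid\theta]<\infty$. Hence $\varphi\in L^{1+\epsilon}$ with $\epsilon=1/(r+1)$. The density of the next value of $\theta$ is a conditional expectation of $\varphi$, so it is also in $L^{1+\epsilon}$. □

REMARK 4.2. The theorem also covers algorithms that impute only some of the missing values, such as those that complete the data to a monotone pattern. Indeed, $\mathcal E(g)$ is the expected conditional variance of $g(\theta)$ given the latent variables, and it can only increase when there are fewer of them. The last step of the proof carries over by another conditional expectation.

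**5. Drift and minorization for chained equations.** Fully observed columns are counted as part of $X$ in this section.

5.1. *Continuous variables.*

THEOREM 5.1. *Suppose the complete cases have rank $d$ and $n_j\ge d+p+1$ for every $j$. Then, for every pattern of missing values and every visiting order, the chained equations algorithm is geometrically ergodic.*

We first identify the chain. Put $\nu=n-d+1$ in this section. The update of column $j$ is a draw from the posterior predictive law. As a function of $z_j$, its density is proportional to ${\rm RSS}_j^{-\nu/2}$, where ${\rm RSS}_j$ is the residual sum of squares over all $n$ rows. Since $|W^TW|$ is ${\rm RSS}_j$ times a factor free of $z_j$, the algorithm is a Gibbs sampler for

$$\pi(z)\propto|W^TW|^{-\nu/2}.$$

This identification is essentially known [Hughes et al. (2014), Liu et al. (2014)]. By Lemma 4.1 with $\Lambda=0$ and $U=I$,

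$$c\,\pi_0\le\pi\le C\pi_0,\qquad\text{where }\pi_0(z)\propto|I+Z^TZ|^{-\nu/2}. \tag{6}$$

PROPOSITION 5.1. *The random-scan Gibbs sampler for $\pi_0$, with the columns as blocks, satisfies (2) with $V=\|Z\|^2$ and $\gamma=1-p^{-2}$. Its $p$th iterate satisfies (3) for every $R$.*

PROOF. Let $Z_{-j}$ be $Z$ without column $j$, and put $H_j=I_n+Z_{-j}Z_{-j}^T$. Then

$$|I+Z^TZ|=|H_j|\,(1+z_j^TH_j^{-1}z_j).$$

The $m_j$ free entries of $z_j$ therefore have a centered multivariate $t$ law with covariance $T_j/(\nu-m_j-2)$. Here $T_j$ is the inverse of the principal submatrix of $H_j^{-1}$ on the missing rows. It lies between $I$ and the same submatrix of $H_j$. Since $\nu-m_j-2=n_j-d-1\ge p$,

$$E\|z_j'\|^2\le(m_j+\|Z\|^2-\|z_j\|^2)/p. \tag{7}$$

Averaging over $j$ gives $PV\le(1-p^{-2})V+p^{-2}\sum_jm_j$.

With probability $p^{-p}$, the next $p$ updates form a sweep in the natural order. A sweep has a positive, jointly continuous transition density, which is bounded below on compact sets. This gives the minorization. □

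PROOF OF THEOREM 5.1. By Lemma 3.1(a), $\pi_0$ is integrable, and by (6) so is $\pi$. Normalize both. Theorem 3.1, applied to the $p$th iterate, shows that the null sampler is geometrically ergodic. It is reversible, so it has a spectral gap:

$$\inf_{a\in\mathbb R}\int(g-a)^2d\pi_0\le C\sum_j\inf_{a_j}\int\{g-a_j(Z_{-j})\}^2d\pi_0.$$

By (6), the same inequality holds for $\pi$ with a larger constant. This is the perturbation argument of Holley and Stroock (1987).

Let $P_j$ be conditional expectation given $Z_{-j}$ in $L^2(\pi)$. We have shown that $\|g\|^2\le C\sum_j\|g-P_jg\|^2$ on $L^2_0(\pi)$. The passage to a fixed order is standard; see Chlebicka, Łatuszyński and Miasojedow (2025). Put $g_0=g$ and $g_j=P_jg_{j-1}$, and let

$$\delta^2=\|g\|^2-\|g_p\|^2=\sum_j\|g_{j-1}-g_j\|^2.$$

Then $\|g-P_jg\|\le\|g-g_j\|\le p^{1/2}\delta$, so $\|g\|^2\le Cp^2\delta^2$. Thus a sweep, in any order, has norm less than one on $L_0^2(\pi)$.

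Finally, by (6), each full conditional density is at most a constant times its null counterpart. The latter is bounded, because $T_j\succeq I$, and satisfies (7). So one sweep from any point produces a $Z'$ with bounded Lebesgue density and $E\|Z'\|^2<\infty$. Its density with respect to $\pi$ is at most $C(1+\|Z'\|^2)^{p\nu/2}$. Lemma 3.2 applies with $\epsilon=2/(p\nu)$. □

REMARK 5.1. The count $d+p+1$ cannot be lowered by more than two. Suppose one row lacks all $p$ responses and the others are complete. Then $\pi$ is the $(-\nu/2)$th power of a positive quadratic on $\mathbb R^p$, and it is integrable only if $n_j\ge d+p-1$.

5.2. *Mixed variables.* Now allow incomplete categorical variables as well, entering the linear regressions through indicators. Assume that they are imputed with probabilities that are positive and continuous in the current completed data.

PROPOSITION 5.2. *If the complete cases have full column rank and no row has two missing continuous entries, then the chain is uniformly ergodic.*

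PROOF. In each linear regression the responses are fixed, and the Gram matrix is bounded below by that of the complete cases. The parameter draws are therefore tight, uniformly in the state. The predictors in the rows being imputed are observed values or indicators, so they are bounded. Hence one sweep reaches a fixed compact set with probability at least $1/2$. A second sweep has a positive continuous density, so $P^2$ satisfies (3) on the whole space. □

Section 7 shows that one row with two missing continuous entries can destroy this conclusion.

**6. Burn-in in large samples.** We return to data augmentation with $h=\delta_1$, and fix $p$, $r$ and the prior. Assume that the rows $w_i$ are i.i.d. with finite fourth moments and $\Gamma_*=Ew_iw_i^T\succ0$. They need not be normal. Assume also that the patterns are i.i.d., are independent of the rows, and are complete with probability $\alpha>0$.

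THEOREM 6.1. *For each $\delta>0$ there are $\rho<1$, $n_0<\infty$ and a finite function $M$, none depending on $n$ or the data, with the following property. For each $n\ge n_0$, with probability at least $1-\delta$ over the data,*

$$\|P^t(\theta,\cdot)-\pi\|_{\rm TV}\le n^{1/2}M(\theta)\rho^t\qquad\text{for all }\theta\text{ and }t.$$

Thus $\{\frac12\log n+\log(M(\theta)/\epsilon)\}/\log(1/\rho)$ iterations suffice for tolerance $\epsilon$.

Centering the drift function is an idea of Qin and Hobert (2019) and Yang and Rosenthal (2023), and the link between Gibbs samplers and the EM algorithm is discussed by Sahu and Roberts (1999). Ascolani and Zanella (2024) obtain large-sample mixing bounds for hierarchical models from warm starts. To handle every start, we need a global contraction property of EM, which is Lemma 6.1.

We enlarge the parameter to a $d\times d$ matrix $\Gamma\succ0$, with $B=\Gamma_{xx}^{-1}\Gamma_{xy}$ and $\Sigma=\Gamma_{y\cdot x}$. Step 1 completes each row under ${\rm N}(0,\Gamma)$. By the partition property of the inverse Wishart law, step 2 can be carried out by drawing $\Gamma'\sim{\rm IW}_d(\nu,S)$. It suffices to analyze the $\Gamma$-chain, started with $\Gamma_{xx}=I$.

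From now on, a pattern $o\subset\{1,\dots,d\}$ includes the covariates. Sums run over patterns with probability $\alpha_o>0$. Let $N_o$ be the number of rows with pattern $o$, and let $C_o=n^{-1}\sum_{i:o_i=o}w_{i,o}w_{i,o}^T$. By Chebyshev's inequality there is an $L$ such that, with probability at least $1-\delta$, for every $o$,

$$\Big|\frac{N_o}{n\alpha_o}-1\Big|\le\frac L{\sqrt n},\qquad\Big(1-\frac L{\sqrt n}\Big)\alpha_o\Gamma_{*,o}\preceq C_o\preceq\Big(1+\frac L{\sqrt n}\Big)\alpha_o\Gamma_{*,o}. \tag{8}$$

We work on this event and take $n$ large. The posterior is then proper by Theorem 4.1. Constants in this section depend on neither $n$, the data nor $\Gamma$.

6.1. *Drift.* Let $E_o$ be the matrix selecting the coordinates in $o$, and put $K_o=\Gamma E_o^T\Gamma_o^{-1}E_o$. The population EM map is

$$T(\Gamma)=\sum_o\alpha_o\{K_o\Gamma_*K_o^T+(\Gamma-K_o\Gamma K_o^T)\}. \tag{9}$$

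Both terms in braces are nonnegative definite, so $T(\Gamma)\succeq\alpha\Gamma_*$. Let $\ell(\Gamma_1,\Gamma_2)$ be twice the Kullback–Leibler divergence of ${\rm N}(0,\Gamma_1)$ from ${\rm N}(0,\Gamma_2)$, and define

$$F(\Gamma)=\sum_o\alpha_o\,\ell(\Gamma_{*,o},\Gamma_o),\qquad G=(e^F-1)^{1/2}.$$

Marginalization decreases divergence, so

$$\alpha\,\ell(\Gamma_*,\Gamma)\le F(\Gamma)\le\ell(\Gamma_*,\Gamma). \tag{10}$$

We need two lemmas, which are proved in Appendix B.

LEMMA 6.1. *There is a $\gamma_0<1$ such that $G(T(\Gamma))\le\gamma_0G(\Gamma)$ for every $\Gamma\succ0$.*

LEMMA 6.2. *Let $\bar\Gamma\succeq\alpha\Gamma_*$, and let $\Gamma'=\bar\Gamma^{1/2}J\bar\Gamma^{1/2}$ with $J\succ0$. Then*

$$G(\Gamma')\le\{1+G(\bar\Gamma)\}\,\Xi,\qquad\text{where }\Xi=e^{{\rm tr}(\Gamma'^{-1}\Gamma_*)/2}(1+\|J\|)^{d/2}.$$

*If $\|J-I\|\le1/2$, then also $G(\Gamma')\le G(\bar\Gamma)+C\{1+G(\bar\Gamma)\}\|J-I\|$.*

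PROPOSITION 6.1. *For large $n$, the function $V=n^{1/2}G$ satisfies (2) with $\gamma$ and $b$ independent of $n$.*

PROOF. Put $\bar\Gamma=T(\Gamma)$ and $\tilde S=\bar\Gamma^{-1/2}(S/n)\bar\Gamma^{-1/2}$. The mean of $(S-\Lambda)/n$ is obtained from (9) by replacing $\alpha_o\Gamma_{*,o}$ with $C_o$ in the first term, and $\alpha_o$ with $N_o/n$ in the second. Hence (8) gives $\|E\tilde S-I\|\le Cn^{-1/2}$.

The vectors $\bar\Gamma^{-1/2}w_i$ are independent and normal. By (9), their covariances are at most $I/\min_o\alpha_o$, and the squared lengths of their means sum to at most $Cn$. It follows that

$$E\|\tilde S-I\|^2\le C/n, \tag{11}$$

and that each moment of $\|\tilde S\|$ is bounded.

We may write $\Gamma'=\bar\Gamma^{1/2}J\bar\Gamma^{1/2}$ with $J=\tilde S^{1/2}(\Omega/n)^{-1}\tilde S^{1/2}$, where $\Omega$ is an independent Wishart$(\nu,I)$ matrix. Since $E\|\Omega/n-I\|^2\le C/n$, inequality (11) gives

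$$E\min(\|J-I\|,1)^2\le C/n.$$

Each moment of $\|J\|$ is bounded for large $n$, because the diagonal entries of $\Omega^{-1}$ are distributed as $1/\chi^2_{\nu-d+1}$. The complete cases give $S\succeq n\alpha\Gamma_*/2$, so ${\rm tr}(\Gamma'^{-1}\Gamma_*)\le C\,{\rm tr}(\Omega)/n$, where ${\rm tr}(\Omega)\sim\chi^2_{\nu d}$. Thus $E\Xi^2\le C$.

Use the second bound of Lemma 6.2 when $\|J-I\|\le1/2$. On the complementary event, use the first bound and the Cauchy–Schwarz inequality. This yields

$$EG(\Gamma')\le G(\bar\Gamma)+Cn^{-1/2}\{1+G(\bar\Gamma)\}.$$

By Lemma 6.1, $PV\le(\gamma_0+Cn^{-1/2})V+C$. □

6.2. *Minorization.*

PROPOSITION 6.2. *For each $R$ and all large $n$, condition (3) holds on $\{V\le R\}$ with $\varepsilon$ independent of $n$.*

PROOF. Constants may now depend on $R$. On this set, Lemma 6.1 and (10) give $\|\bar\Gamma-\Gamma_*\|\le Cn^{-1/2}$. By (11), with probability at least $1/2$,

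$$S=n\Gamma_*^{1/2}(I+H)\Gamma_*^{1/2}\qquad\text{with }\|H\|\le Cn^{-1/2}.$$

Given $H$, the matrix $\Omega_*=\Gamma_*^{1/2}\Gamma'^{-1}\Gamma_*^{1/2}$ is Wishart$(\nu,\{n(I+H)\}^{-1})$. The logarithm of its density, relative to the density for $H=0$, is

$$\frac\nu2\{\log|I+H|-{\rm tr}\,H\}-\frac n2{\rm tr}\{H(\Omega_*-(\nu/n)I)\}.$$

Choose $C'$ so that the set $\{\|\Omega_*-(\nu/n)I\|\le C'n^{-1/2}\}$ has probability at least $1/2$ when $H=0$. On this set the displayed quantity is at least $-C$. So (3) holds with $\varepsilon=e^{-C}/4$, where $\mu$ is the law of $\Gamma'$ for $H=0$, conditioned on the set. □

Theorem 6.1 now follows from Theorem 3.1 and Propositions 6.1 and 6.2.

**7. An example with no stationary distribution.** Let $y_1$ and $y_2$ be continuous and let $y_3\in\{-1,1\}$. We update them in this order. Each is regressed on an intercept and the other two, linearly for $y_1$ and $y_2$ and logistically for $y_3$. The logistic coefficients are drawn from the flat-prior posterior or from its usual normal approximation.

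Li, Yu and Rubin (2012) give cautionary examples based on incompatible conditional models. The three models here are compatible: they are the conditionals of the family in which $(y_1,y_2)$ given $y_3$ is normal with a covariance not depending on $y_3$.

The data consist of three groups:

- $N$ copies of the 80 complete cases in Table 1;
- $2N^2$ rows in which only $y_1$ is observed, half with $y_1=1$ and half with $y_1=-1$;
- one row, called row 0, in which all three variables are missing.

TABLE 1. *The complete cases*

| $y_1$ | $-2$ | $-1$ | $1$ | $2$ |
|---|---|---|---|---|
| $y_2$ | $-40$ | $-19$ | $19$ | $40$ |
| Rows with $y_3=1$ | 2 | 5 | 15 | 18 |
| Rows with $y_3=-1$ | 18 | 15 | 5 | 2 |

THEOREM 7.1. *For all large $N$, this chain has no invariant probability measure. From every starting point, with positive probability, the imputed $|y_2|$ in row 0 grows exponentially.*

PROOF. Row 0 enters none of the regressions. The regressions for $y_2$ and $y_3$ use only the complete cases.

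*Step 1: the fitted models.* In Table 1 the odds of $y_3=1$ are exactly $3^{y_1}$. So the logistic maximum likelihood estimate is $(0,\log3,0)$.

Put $\eta=y_2-20y_1$. All variables in the table have mean zero, and

$$Ey_1^2=\tfrac52,\quad Ey_1y_3=\tfrac{21}{20},\quad E\eta y_1=-\tfrac12,\quad E\eta y_3=-\tfrac14,\quad E\eta^2=\tfrac12.$$

The least squares fit is therefore $y_2=\beta y_1+ay_3$, with $\beta=20-95/559$, $a=-40/559$ and residual mean square $\sigma^2\le1/2$. For fixed $\delta>0$, the parameter draws of both regressions are within $\delta$ of these values with probability $1-O(1/N)$.

*Step 2: the feedback.* Suppose first that the draws equal these values. After two sweeps, a row of the second group has

$$y_2=\beta y_1+ay_3^{\rm old}+\sigma e,\qquad e\sim{\rm N}(0,1).$$

Given $y_1$, the variables $e$, $y_3^{\rm old}$ and the current $y_3$ are independent, and the last two have mean $y_1/2$ and variance $3/4$. Put $g=\beta+a/2$. Then

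$$Ey_1y_2=g,\quad Ey_1y_3=\tfrac12,\quad Ey_2y_3=\tfrac g2,\quad Ey_2^2=g^2+\tfrac34a^2+\sigma^2.$$

The coefficient of $y_2$ in the regression of $y_1$ on $(1,y_2,y_3)$ is thus

$$b_*=\frac g{g^2+a^2+4\sigma^2/3}.$$

Since $-ag/2>0.70$ and $a^2+4\sigma^2/3<0.68$, we have $\beta b_*>1$.

Now suppose the draws in two successive sweeps are within $\delta$ of the fitted values. Given the draws, the rows of the second group evolve independently. Their fourth moments are bounded, and their first and second moments are within $O(\delta)$ of those above, whatever the initial state. Apply Chebyshev's inequality to this group. The complete cases contribute only $O(1/N)$ to the normalized cross-products.

Let $b_t$ be the coefficient of $y_2$ drawn in the $y_1$ regression at sweep $t$. Let $\beta_t$ be the coefficient of $y_1$ drawn in the $y_2$ regression, and put $a_t=\beta_tb_t$. Write $\mathcal F_t$ for the history up to sweep $t$. Taking $\delta$ small, we obtain a constant $a_*>1$ such that

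$$\Pr(a_t\ge a_*\mid\mathcal F_{t-3})=1-O(1/N), \tag{12}$$

uniformly in the history.

*Step 3: logarithmic moments.* In both linear regressions the Gram matrix is at least $cI$, and its trace has conditional mean $O(N^2)$. The residual sum of squares lies in $[c,CN^2]$, and the least squares coefficients are $O(N)$. Given the Gram matrix and the variance draw, a coefficient is normal. A ${\rm N}(\mu,\tau^2)$ variable $v$ satisfies

$$E\log^2|v|\le C\{1+\log^2\tau+\log^2(1+|\mu|)\}.$$

It follows that $E[\log^2|a_t|\mid\mathcal F_{t-3}]\le C\log^2N$. By (12) and the Cauchy–Schwarz inequality, $E[\log|a_t|\mid\mathcal F_{t-3}]\ge\frac12\log a_*$ for large $N$. Fix such an $N$. The martingale strong law, applied to each residue class modulo 3, gives

$$\liminf_{t\to\infty}\ t^{-1}\log|a_2\cdots a_t|>0\qquad\text{a.s.} \tag{13}$$

*Step 4: escape.* Let $v_t$ be the imputed $y_2$ in row 0. Substitute the update of $y_1$ into that of $y_2$, and use $|y_3|=1$. This gives

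$$|v_t|\ge|a_t||v_{t-1}|-\xi_t,$$

where $\xi_t\ge0$ depends only on the parameter draws and on row 0's two normal innovations at sweep $t$. The bounds in Step 3 show that $\sup_tE\xi_t<\infty$. By the Borel–Cantelli lemma and (13), the series $\xi=\sum_{t\ge2}\xi_t/|a_2\cdots a_t|$ converges almost surely, and

$$|v_t|\ge|a_2\cdots a_t|\,(|v_1|-\xi).$$

Neither $\xi$ nor the $a_t$ depend on the normal innovation in $v_1$. So $|v_1|>\xi$ with positive probability, and then $|v_t|$ grows exponentially. Under an invariant probability measure, $|v_t|$ would be a stationary sequence tending to infinity with positive probability, which is impossible. □

REMARK 7.1. If row 0 is deleted, the chain is uniformly ergodic by Proposition 5.2. We have made no attempt to keep $N$ small.

**8. Discussion.** Theorems 4.1 and 5.1 show that a nonmonotone pattern is no obstacle to geometric ergodicity. They are qualitative results. The constants lost in the comparison with null data can be exponential in $n$, so these proofs do not give a usable burn-in. Theorem 6.1 removes the dependence of the rate on $n$. However, its constants depend on the population, and we have not evaluated them numerically.

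Several cases are not covered. Under the flat prior we need complete cases of full rank, and condition (4) excludes Student errors whose degrees of freedom are small relative to $n$. Theorem 6.1 assumes a fixed dimension and data missing completely at random. For mixed variables, Theorem 7.1 shows that a general convergence theorem needs some restriction beyond compatibility of the models and full rank. Finding a useful one, weaker than that of Proposition 5.2, remains open.

## APPENDIX A

**A.1. Proof of Lemma 3.1.** Put $V_1=1+V$ and $\gamma'=(1+\gamma)/2$. For a large $R$ and $D=\{V\le R\}$, we have $PV_1\le\gamma'V_1+b'1_D$ for some $b'$. Let $\tau\ge1$ be the first return time to $D$. Then $E_x\tau\le CV_1(x)$ [Meyn and Tweedie (1993), Theorem 11.3.4]. Time reversal gives

$$\Pr{}_\pi(\tau=k)=\Pr{}_\pi(X_0\in D,\ \tau\ge k).$$

Summing over $k$ shows that the total mass of $\pi$ is $\int_DE_x\tau\,\pi(dx)<\infty$. This proves (a).

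For (b), $\pi$ is finite by (a). Integrate the inequality

$$2g(x)g(x')\le g(x)^2\frac{V_1(x')}{V_1(x)}+g(x')^2\frac{V_1(x)}{V_1(x')}$$

against $\pi(dx)P(x,dx')$. By reversibility, $\int gPg\,d\pi\le\int g^2(PV_1/V_1)\,d\pi$. Hence

$$(1-\gamma')\int g^2d\pi\le\mathcal E(g)+b'\int_Dg^2d\pi.$$

Apply this to $g-\int g\,d\pi_0$. The last integral is then at most $C_R{\rm Var}_{\pi_0}(g)\le C\mathcal E(g)$. □

**A.2. Proof of Lemma 3.2.** Let $\rho\in(0,1)$ bound the norm, and let $\varphi$ be the density of $P(x,\cdot)$. For a measurable set $D$, the function $g=P^t1_D-\pi(D)$ satisfies $|g|\le1$ and $\|g\|_2\le\rho^t$. Splitting $\varphi$ at level $L$ gives

$$\Big|\int g\varphi\,d\pi\Big|\le L^{1/2}\rho^t+L^{-\epsilon}\int\varphi^{1+\epsilon}d\pi.$$

Take $L=\rho^{-t}$. □

## APPENDIX B

**B.1. Proof of Lemma 6.1.** Jensen's inequality, as in Dempster, Laird and Rubin (1977), gives for every $\Gamma'$

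$$F(\Gamma')-F(\Gamma)\le\log|\Gamma'|+{\rm tr}\{\Gamma'^{-1}T(\Gamma)\}-\log|\Gamma|-{\rm tr}\{\Gamma^{-1}T(\Gamma)\}.$$

In particular, $F(T(\Gamma))\le F(\Gamma)-\ell(T(\Gamma),\Gamma)$.

Put $\Delta=I-\Gamma^{-1/2}\Gamma_*\Gamma^{-1/2}$. The matrices $\Pi_o=\Gamma^{-1/2}K_o\Gamma^{1/2}$ are orthogonal projections, and $\Pi_o=I$ for the complete pattern. By (9),

$$\Delta':=I-\Gamma^{-1/2}T(\Gamma)\Gamma^{-1/2}=\sum_o\alpha_o\Pi_o\Delta\Pi_o.$$

Therefore

$${\rm tr}(\Delta'\Delta)=\sum_o\alpha_o\|\Pi_o\Delta\Pi_o\|^2\ge\alpha\|\Delta\|^2,$$

and so $\|\Delta'\|\ge\alpha\|\Delta\|$.

Now $\ell(\Gamma_1,\Gamma_2)$ is the sum of $x-1-\log x$ over the eigenvalues $x$ of $\Gamma_2^{-1}\Gamma_1$. This function is at least $c\min\{(x-1)^2,1\}$, and it is at most $(x-1)^2$ for $x\ge1/2$. The first bound gives $\ell(T(\Gamma),\Gamma)\ge c\min(\|\Delta\|^2,1)$. The second bound and (10) give $F(\Gamma)\le\|\Delta\|^2$ when $\|\Delta\|\le1/2$. Hence, for some $c\in(0,1)$,

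$$F(T(\Gamma))\le F(\Gamma)-c\min\{F(\Gamma),1\}.$$

For $F\le1$, convexity gives $e^{(1-c)F}-1\le(1-c)(e^F-1)$. For $F\ge1$, we have $e^{F-c}-1\le e^{-c}(e^F-1)$. The lemma follows with $\gamma_0=e^{-c/2}$. □

**B.2. Proof of Lemma 6.2.** For each pattern,

$${\rm tr}(\Gamma_o'^{-1}\Gamma_{*,o})\le{\rm tr}(\Gamma'^{-1}\Gamma_*)\qquad\text{and}\qquad\Gamma_o'\preceq(1+\|J\|)\bar\Gamma_o.$$

Thus $F(\Gamma')\le F(\bar\Gamma)+2\log\Xi$. The first bound follows because $G\le e^{F/2}\le1+G$.

Now let $\epsilon=\|J-I\|\le1/2$. Then $(1-\epsilon)\bar\Gamma_o\preceq\Gamma_o'\preceq(1+\epsilon)\bar\Gamma_o$. Since ${\rm tr}(\bar\Gamma_o^{-1}\Gamma_{*,o})\le d/\alpha$, we obtain $|F(\Gamma')-F(\bar\Gamma)|\le C\epsilon$.

If $F(\bar\Gamma)\ge1$, this gives $G(\Gamma')\le(1+C\epsilon)G(\bar\Gamma)$. If $F(\bar\Gamma)\le1$, then by (10) both matrices lie in a fixed compact convex set of positive definite matrices. On that set $G$ is Lipschitz, because it is the square root of a function that is smooth and nonnegative on a neighborhood of the set. □
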